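# The shape of an irreducible subvariety of the affine flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expand the class of an irreducible $d$-dimensional subvariety $Z$ of an affine flag variety or affine Grassmannian in the Schubert basis, and weight each term by its degree. This gives a random affine Weyl group element. We show that its translation part always lies within order $\sqrt d$ of a single Weyl group orbit. The estimate is uniform in $Z$ and holds in every Lie type. The orbit is determined by finitely many intersection numbers.

We deduce limit shapes for arbitrary Pontryagin products and for random chains in the affine Bruhat order. In type $\tilde A_{n-1}$, the random $n$-core of any irreducible subvariety is close to a polygon.

## 1. Introduction

Fix a simple, simply connected complex group $G$ with Weyl group $W$ and coroot lattice $Q^\vee$. The affine Weyl group $\hat W=W\ltimes Q^\vee$ acts on $V=Q^\vee\otimes\mathbb R$.

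Lam [15] proved that a long reduced random walk in $\hat W$ points in one of $|W|$ directions. He suggested that this describes how the powers of one $K$-homology class spread over the affine Grassmannian, and he proposed a Plancherel measure on $n$-cores arising from ordinary homology. We show that in homology a limiting direction exists for every irreducible subvariety.

### 1.1. The random element attached to a variety

Let $X$ be the affine flag variety or the affine Grassmannian $\mathrm{Gr}$ of $G$, with a fixed ample class $\Lambda$. Its Schubert varieties $X_x$ are indexed by the elements of $\hat W$, or by the affine Grassmannian elements, and $\dim X_x=\ell(x)$.

A projective subvariety $Z\subset X$ of dimension $d$ has class $[Z]=\sum_{\ell(x)=d}c_x[X_x]$ with $c_x\ge0$ (see [10]). Taking degrees with respect to $\Lambda$ gives a probability measure
$$\operatorname{Prob}(x)=\frac{c_x\deg X_x}{\deg Z}.\tag{1}$$
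The same formula applies to any nonzero homogeneous class with nonnegative coefficients.

Write $x=t_{-\beta}w$ with $\beta\in Q^\vee$ and $w\in W$, and let $\mu(x)$ be the dominant conjugate of $\beta$. The alcove of $x$ has a vertex in $W\cdot\mu(x)$, and $|\mu(x)|$ is of order $\ell(x)$.

**Theorem 1.** *Let $Z\subset X$ be irreducible of dimension $d\ge1$, and let $x$ have law (1). There is a vector $\psi(Z)\in V$ such that, for every $k\geq 1$,*
$$\mathbb E\,|\mu(x)-\psi(Z)|^k\le C\,d^{k/2}.$$
*The constant $C$ depends only on $G$, $\Lambda$ and $k$.*

Thus, along any sequence of irreducible $Z_d$ of dimension $d$, the random alcove is almost surely within $o(d)$ of the orbit $W\cdot\psi(Z_d)$. The order $\sqrt d$ is attained (Section 6.2).

No smoothness, symmetry or formula for the $c_x$ is assumed. The theorem covers Mirković–Vilonen cycles and torus orbit closures. It also covers Richardson varieties, for which the $c_x$ are the structure constants of the cup product.

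### 1.2. The direction

Let $\rho$ be the half-sum of the positive roots, and write $2\rho=\sum b_i\alpha_i$. Define an operator on $V$ by
$$\mathcal Cv=\sum_i b_i\langle v,\alpha_i\rangle\,\alpha_i^\vee .$$
Its eigenvalues are $m(m+1)$, where $m$ runs over the exponents of $W$ (see Lemma 2). Write $V=\bigoplus V_m$ and $\psi=\sum\psi_m$ accordingly. The component $\psi_m(Z)$ is read off from the numbers $\int_Zp\,\Lambda^{d-m}$, for primitive classes $p$ of degree $2m$; see (5).

**Theorem 2.** *Let $Z_1,\dots,Z_q\subset\mathrm{Gr}$ be irreducible, of total dimension $d\geq1$. The estimate of Theorem 1 holds for the Pontryagin product $[Z_1]\cdots[Z_q]$, with $\psi=\sum_i\psi(Z_i)$ and with $C$ independent of $q$.*

*The Schubert curve $\xi$ has $\psi(\xi)=\rho/(2(\rho,\rho))$, where $V^*$ and $V$ are identified by an invariant form. Hence $\xi^d$ has direction $\rho$ in every type.*

For the reduced walk, the direction $\rho$ was conjectured by Lam in type $A$ and established by Ayyer and Linusson [2]. It fails in type $D$, even with the natural weights [1].

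The Chevalley formula reads $\Lambda\cap[X_x]=\sum_{y\lessdot x}n(y,x)[X_y]$, where the sum is over Bruhat covers. Choose a saturated chain $x_0\lessdot x_1\lessdot\dots\lessdot x_d$, starting at the identity, with probability proportional to $c_{x_d}\prod_s n(x_{s-1},x_s)$. Then $x_d$ has law (1). For a Schubert variety in $\mathrm{Gr}$ of type $A$, this chain is a uniformly random standard strong tableau [16].

**Theorem 3.** *For irreducible $Z$ of dimension $d\geq1$ and any $\varepsilon>0$,*
$$\mathbb E\max_{0\le s\le d}\Big|\mu(x_s)-\sum_m(s/d)^m\,\psi_m(Z)\Big|\le C\,d^{1/2+\varepsilon},$$
*where $C$ depends only on $G$, $\Lambda$ and $\varepsilon$.*

### 1.3. Random $n$-cores

For $G=\mathrm{SL}(n)$, the Schubert classes of $\mathrm{Gr}$ are $k$-Schur functions (with $k=n-1$), indexed by $n$-cores [14]. Draw the boundary of the core of $x$ as the graph of a function $\Omega_x$, so that the empty partition gives $|u|$.

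**Theorem 4.** *Let $Z\subset\mathrm{Gr}$ be irreducible of dimension $d\ge1$, and let $(v_1,\dots,v_n)$ be the coordinates of $\psi(Z)$. For every $k\ge1$,*
$$\mathbb E\,\sup_u\Big|\Omega_x(u)-\frac1n\sum_{i=1}^n|u-nv_i|\Big|^k\le C(n,k)\,d^{k/2}.$$

The core has diameter of order $d$, so after rescaling it is close to a deterministic polygon.

### 1.4. Earlier work and method

The classical models for these results are the limit shape of Logan–Shepp [19] and Vershik–Kerov [22], and Biane's concentration theorem for products of Schur functions [3]. We borrow from Biane the principle that concentration follows from approximate factorization of moments. In the affine setting, central random walks on alcoves were studied by Lecouvey and Tarrago [17], and Lam's Plancherel measure by Linusson and Özdemir [18]. These works concern classes with an explicit multiplicative structure.

Irreducibility is known to constrain a homology class through the Hodge index theorem; see [5, 13]. For a product of projective spaces, the Lorentzian property [5] and the inequality of Cryan, Guo and Mousa [7] together give concentration. We know of no earlier result of this kind for arbitrary subvarieties of $X$.

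Our proof has three steps.

- Section 2 expresses $\mu(x)$ through intersection numbers, using theorems of Peterson and Ginzburg.
- Section 3 proves a factorization estimate on any compact connected Kähler manifold. Its integration by parts is modelled on the almost-Schur lemma of De Lellis and Topping [8]. This is where irreducibility enters.
- Section 4 checks the hypothesis of that estimate. Tangent vectors to $\mathrm{Gr}$ are Hankel matrices, and the required bound reduces to Hardy's inequality.

## 2. Directions and intersection numbers

### 2.1. Notation

We use the conventions of [15] for $\hat W$, so that the loop $t^\beta$ represents $t_{-\beta}$. The length is
$$\ell(t_{-\beta}w)=\sum_{\alpha>0}|\langle\beta,\alpha\rangle+\chi_\alpha|,\tag{2}$$
where $\chi_\alpha\in\{0,1\}$ depends only on $w$ and $\alpha$.

Let $K\subset G$ be a maximal compact subgroup. We identify $\mathrm{Gr}$ with the group $\Omega K$ of based polynomial loops [20]. It acts on $X$, so $H_*(X)$ is a module over the Pontryagin ring $H_*(\mathrm{Gr})$. This ring has nonnegative Schubert structure constants [21].

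Let $L$ be the ample generator of $H^2(\mathrm{Gr})$. We rescale $\Lambda$ to have level one, meaning that it pulls back to $L$ under the orbit map $\Omega K\to X$. This does not change (1). Let $\mathcal P\subset H^*(\mathrm{Gr},\mathbb R)$ be the space of primitive classes, which we pull back to $X$ when needed.

For dominant $\nu\in Q^\vee$, let $\xi_\nu\in H_*(\mathrm{Gr})$ be the class of $X_{t_{-\nu}}$, the closure of $G[[t]]\cdot t^\nu$. We use two known theorems.

**(P)** (Peterson; see [14, Section 4].) For a Schubert class $[X_y]$ of $X$, we have $\xi_\nu\cdot[X_y]=\sum[X_{t_{-\nu'}y}]$. The sum is over those $\nu'\in W\nu$ for which $\ell(t_{-\nu'}y)=\ell(t_{-\nu'})+\ell(y)$ and $t_{-\nu'}y$ indexes a Schubert variety of $X$.

**(G)** (Ginzburg [11]; see also [23].) The intersection cohomology of $X_{t_{-\nu}}\subset\mathrm{Gr}$ is the irreducible module of highest weight $\nu$ for the dual Lie algebra $\mathfrak g^\vee$, graded up to a shift by $h=2\rho$. There is an isomorphism from $\mathcal P\otimes\mathbb C$ to the centralizer of a principal nilpotent $e=\sum e_i$. It sends $L$ to $e$ and turns cup product into the action of $\mathfrak g^\vee$.

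### 2.2. Moments and cumulants

Let $a\in H_{2d}(X)$ be a nonzero class with nonnegative Schubert coefficients. For a cohomology class $\eta$, put
$$M_a(\eta)=\frac{\int_a\eta\exp(\Lambda)}{\int_a\exp(\Lambda)}.$$
For $\eta$ of degree $2m\le 2d$ this equals $(d)_m\int_a\eta\Lambda^{d-m}\big/\int_a\Lambda^d$, where $(d)_m=d(d-1)\cdots(d-m+1)$. We abbreviate $M_x=M_{[X_x]}$. For classes on $\mathrm{Gr}$ we use $L$ in place of $\Lambda$.

If $x$ has the law (1) defined by $a$, then
$$M_a(\eta)=\mathbb E\,M_x(\eta).\tag{3}$$

For $p\in\mathcal P$, define cumulants by the formal identity
$$\log M_a(\exp(sp))=\sum_{j\ge1}\kappa_j(p,a)\,s^j/j!.$$
In particular $\kappa_1(p,a)=M_a(p)$.

**Lemma 1.** *For such classes $b\in H_*(\mathrm{Gr})$ and $a\in H_*(X)$, we have $\kappa_j(p,b\cdot a)=\kappa_j(p,b)+\kappa_j(p,a)$.*

*Proof.* Under the action map, $p$ pulls back to $p\otimes1+1\otimes p$, and $\Lambda$ pulls back to $L\otimes1+1\otimes\Lambda$. So $\exp(\Lambda+sp)$ pulls back to $\exp(L+sp)\otimes\exp(\Lambda+sp)$. ∎

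**Lemma 2.** *There is a linear isomorphism $p\mapsto l_p$ from $\mathcal P$ to $V^*$ with $M_{\xi_\nu}(p)=l_p(\nu)$ for all dominant $\nu\in Q^\vee$. If $p$ has degree $2m$, then $l_p$ vanishes on $V_{m'}$ for $m'\neq m$. Also $l_L=2\rho$.*

*Proof.* Put $f=\sum b_if_i$, so that $(e,h,f)$ is a principal $\mathfrak{sl}_2$-triple. Let $p$ have degree $2m$ and correspond to $y\in\mathfrak g^\vee$. Then $[e,y]=0$ and $[h,y]=2my$.

Let $v_+$ and $v_-$ be highest and lowest weight vectors of the module in (G), and let $v^*$ be the coordinate along $v_+$. By (G),
$$M_{\xi_\nu}(p)=\frac{v^*(y\exp(e)v_-)}{v^*(\exp(e)v_-)}.$$
In $\mathrm{SL}_2$ we have $\exp(e)=\exp(f)\,\dot w\exp(f)$, where $\dot w$ represents the reflection. So $\exp(e)v_-$ is a nonzero multiple of $\exp(f)v_+$. Since $v^*\circ\exp(-f)=v^*$, we get
$$M_{\xi_\nu}(p)=v^*\big(\exp(-\operatorname{ad}f)(y)\,v_+\big)=\big\langle\nu,\;(-\operatorname{ad}f)^my/m!\big\rangle .\tag{4}$$

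The right side of (4) defines $l_p$. The element $y$ is the highest vector of an $\mathfrak{sl}_2$-submodule of $\mathfrak g^\vee$, and $(\operatorname{ad}f)^my$ spans the zero weight space of that submodule. The zero weight space of $\mathfrak g^\vee$ is its Cartan subalgebra $V^*\otimes\mathbb C$. Hence $p\mapsto l_p$ is an isomorphism, and it is real by (4).

The vector $l_p$ is an eigenvector of $\operatorname{ad}e\operatorname{ad}f$ with eigenvalue $m(m+1)$. On the Cartan subalgebra this operator is $\gamma\mapsto\sum b_i\langle\alpha_i^\vee,\gamma\rangle\alpha_i$, which is the transpose of $\mathcal C$. This gives the second claim. Finally $l_L=[e,f]=2\rho$. ∎

We define $\psi(a)\in V$ by
$$l_p(\psi(a))=M_a(p)\qquad\text{for all }p\in\mathcal P,\tag{5}$$
and set $\psi(Z)=\psi([Z])$. By Lemmas 1 and 2,
$$\psi(b\cdot a)=\psi(b)+\psi(a),\qquad\psi(\xi_\nu)=\nu.\tag{6}$$

### 2.3. The direction of a Schubert variety

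**Lemma 3.** *The difference $\psi(X_x)-\mu(x)$ takes only finitely many values.*

*Proof.* Choose an integer $r>0$ such that $\nu_i=r\omega_i^\vee\in Q^\vee$ for every fundamental coweight $\omega_i^\vee$. Write $x=t_{-\beta}w$ with $\beta=u\mu(x)$ and $u\in W$.

Suppose that $\langle\mu(x),\alpha_i\rangle\ge r+2$ for some $i$. Put $\beta'=\beta-u\nu_i$ and $y=t_{-\beta'}w$, so that $\mu(y)=\mu(x)-\nu_i$. We claim that $[X_x]=\xi_{\nu_i}\cdot[X_y]$.

By (2), the lengths of $t_{-\nu'}$ and $y$ add exactly when
$$\langle\nu',\alpha\rangle\,(\langle\beta',\alpha\rangle+\chi_\alpha)\ge0\qquad\text{for all }\alpha>0.$$
If $\langle u\nu_i,\alpha\rangle\neq0$, then $\langle\beta',\alpha\rangle$ has the same sign and has absolute value at least $2$. So the condition holds for $\nu'=u\nu_i$. In particular, $y$ is affine Grassmannian whenever $x$ is.

Conversely, suppose that $\nu'\in W\nu_i$ satisfies the condition. Then no root hyperplane strictly separates $\nu'$ from $u\nu_i$. The two vectors lie in a common closed chamber and are conjugate, so they are equal. The claim now follows from (P).

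By (6), $\psi(X_x)-\mu(x)=\psi(X_y)-\mu(y)$. Repeating this step, we reach an element $y$ with $\langle\mu(y),\alpha_i\rangle<r+2$ for all $i$. There are finitely many such elements. ∎

## 3. Factorization on a Kähler manifold

Let $(Y,\omega)$ be a compact connected Kähler manifold of dimension $d$. In this section, $\mathbb E$ and $\|\cdot\|_k$ refer to the probability measure proportional to $\omega^d$.

For a sum $\zeta$ of forms of types $(j,j)$, define a function $T\zeta$ by requiring that the top-degree part of $\zeta\wedge\exp(\omega)$ be $T\zeta\cdot\omega^d/d!$. Thus
$$\mathbb E\,T\zeta=\int_Y\zeta\exp(\omega)\Big/\int_Y\exp(\omega).$$

At a given point choose coordinates in which $\omega=\sum_a\theta_{aa}$, where $\theta_{ab}=i\,dz_a\wedge d\bar z_b$. Then
$$T(\theta_{a_1b_1}\wedge\dots\wedge\theta_{a_jb_j})=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)\prod_{l=1}^j\delta_{a_l,\,b_{\sigma(l)}}.\tag{7}$$
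In particular, a real $(1,1)$-form $\theta$ satisfies $T(\theta\wedge\theta)=(T\theta)^2-|\theta|^2$. Here $|\theta|$ is the Euclidean norm of its matrix of coefficients.

Call an $(m,m)$-form $\eta$ *$B$-bounded* if at each point it can be written as
$$\eta=\sum\tau(a_1,b_1,\dots,a_m,b_m)\,\theta_{a_1b_1}\wedge\dots\wedge\theta_{a_mb_m}$$
with the following property: contracting fewer than $m$ of the $a$-indices of $\tau$ against $b$-indices always leaves a tensor of Euclidean norm at most $B$. The empty contraction is included. Nothing is assumed about the full contractions, which make up $T\eta$.

**Proposition 1.** *Let $\eta$ be a closed, real, $B$-bounded $(m,m)$-form, and let $c=\mathbb E\,T\eta$. Then for every $k\ge1$,*
$$\big|\mathbb E\,T\big((\eta-c)^k\big)\big|\le C(k,m)\,B^k.$$

*Proof.* Constants below depend only on $k$ and $m$. Put $g=T\eta-c$, $H=|g|+B$ and $\zeta=(\eta-c)^k$.

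*Step 1: pointwise estimates.* Expanding $T(\eta^j)$ by (7) gives a sum over permutations of $j$ blocks of size $m$. Let $R_j$ be the contribution of the permutations that map no block to itself. Thus $R_0=1$ and $R_1=0$.

In a term of $R_j$, first perform the contractions internal to each block. This leaves $j$ tensors of norm at most $B$. Contracting two tensors along any set of indices gives a tensor whose norm is at most the product of their norms. Combining the $j$ tensors one at a time, we find $|R_j|\le(jm)!\,B^j$.

Summing over the permutations of a block that is mapped to itself produces a factor $T\eta$. The binomial theorem therefore gives
$$T\zeta=\sum_{j=0}^k\binom kj g^{k-j}R_j .$$

A $(1,1)$-form $\theta$ can be treated as one more block, of size one. We obtain
$$T(\zeta\wedge\theta)=T\zeta\cdot T\theta+\sum_{j=1}^k\binom kj g^{k-j}R_j(\theta),$$
where $R_j(\theta)$ collects the permutations preserving none of the $j+1$ blocks. As before, $|R_j(\theta)|\le(jm+1)!\,B^j|\theta|$. Consequently
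$$|T\zeta-g^k|\le CBH^{k-1},\qquad|T(\zeta\wedge\theta)-T\zeta\cdot T\theta|\le CBH^{k-1}|\theta|.\tag{8}$$

*Step 2: integration by parts.* The operator $\varphi\mapsto T(i\partial\bar\partial\varphi)$ is a nonzero multiple of the Laplacian. Since $Y$ is connected, there is a real function $\varphi$ for which $\theta=i\partial\bar\partial\varphi$ satisfies
$$T\theta=T\zeta-\mathbb E\,T\zeta .$$
The forms $\zeta$ and $\omega$ are closed and $\theta$ is exact. By Stokes' theorem, $\mathbb E\,T(\theta\wedge\theta)=0$ and $\mathbb E\,T(\zeta\wedge\theta)=0$.

The first identity says that $\mathbb E|\theta|^2=\mathbb E(T\theta)^2=\operatorname{Var}(T\zeta)$. The second, with (8) and the Cauchy–Schwarz inequality, gives
$$\operatorname{Var}(T\zeta)=\mathbb E[T\zeta\cdot T\theta]\le CB\,\|H^{k-1}\|_2\,\operatorname{Var}(T\zeta)^{1/2}.$$
Hence $\operatorname{Var}(T\zeta)^{1/2}\le CB\|H\|_{2k}^{k-1}$.

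*Step 3: induction.* By the first inequality in (8), the same bound holds for $\operatorname{Var}(g^k)^{1/2}$. Therefore
$$\|g\|_{2k}^k\le|\mathbb E\,g^k|+CB\,(\|g\|_{2k}+B)^{k-1}.$$
Since $\mathbb Eg=0$, the case $k=1$ gives $\|g\|_2\le CB$. In general, the inequality shows that $\|g\|_k\le CB$ implies $\|g\|_{2k}\le C'B$. So each norm $\|g\|_k$ is $O(B)$, and (8) gives $\mathbb E|T\zeta|\le CB^k$. ∎

## 4. Hankel matrices and the curvature of $\mathrm{Gr}$

### 4.1. Forms representing the primitive classes

Let $U\cong\mathbb C^N$ be a representation of $G$. A point of $\mathrm{Gr}$ determines a $\mathbb C[t]$-submodule $S\subset U[t,t^{-1}]$. On a given projective subvariety we have $t^JU[t]\subset S\subset t^{-J}U[t]$ for some $J$. The spaces $t^{-J}U[t]/S$ form a vector bundle $E$. The classes
$$p_{U,m}=m!\operatorname{ch}_m(E),\qquad m\ge1,$$
do not depend on $J$.

These classes are primitive and span $\mathcal P$. We recall why. The map $S\mapsto E$ is, up to sign, the composite of $\Omega K\to\Omega\mathrm{SU}(N)$ with the Bott map to $B\mathrm U$ (see [4, 20]). So $p_{U,m}$ is a nonzero multiple of the double loop suspension of $\operatorname{ch}_{m+1}(U)\in H^*(BK)$. Double suspensions span $\mathcal P$, and the Chern characters of representations span $H^*(BK,\mathbb R)$.

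Give $U[t,t^{-1}]$ the $L^2$ inner product of the unit circle, and give $E$ the quotient metric. A tangent vector at $S$ is a map $A:S\to U[t,t^{-1}]/S\cong S^\perp$. It commutes with $t$, because all nearby subspaces are $t$-stable.

By [20, Theorem 8.3.2], $S=\gamma\,U[t]$ for a polynomial loop $\gamma$ in the unitary group. Multiplication by $\gamma$ is an isometry commuting with $t$. Let $u_1,\dots,u_N$ be an orthonormal basis of $U$. In the orthonormal bases $\gamma t^ju_s$ of $S$ and $\gamma t^{-i-1}u_r$ of $S^\perp$, where $i,j\ge0$, the map $A$ is therefore a *block Hankel matrix*
$$A=(\mathsf a_{i+j})_{i,j\ge0}.$$
The blocks $\mathsf a_l$ have size $N\times N$, and only finitely many are nonzero.

Now let $Y$ be a complex manifold of dimension $d$ mapping holomorphically to a projective subvariety of $\mathrm{Gr}$. At a point of $Y$, let $A_a$ be $(2\pi)^{-1/2}$ times the image of $\partial/\partial z_a$. The standard curvature formula for the quotient bundle on a Grassmannian shows that $p_{U,m}$ is represented by the closed real form
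$$\eta_m=\sum\operatorname{tr}(A_{a_1}A_{b_1}^*\cdots A_{a_m}A_{b_m}^*)\,\theta_{a_1b_1}\wedge\dots\wedge\theta_{a_mb_m}.\tag{9}$$

Suppose that $\omega=\sum\theta_{aa}$ satisfies $\omega\ge\eta_1$. In terms of the Hilbert–Schmidt norm, this says that
$$\Big\|\sum_az_aA_a\Big\|_{\mathrm{HS}}\le|z|\qquad\text{for all }z\in\mathbb C^d.\tag{10}$$

### 4.2. A Hardy inequality

**Lemma 4.** *Let $A_1,\dots,A_d$ be block Hankel matrices satisfying (10). For every integer $k\ge1$,*
$$\operatorname{tr}\Big(\sum_aA_aA_a^*\Big)^k\le k^kN^{k-1}d .$$
*The same bound holds for $\sum_aA_a^*A_a$.*

*Proof.* The adjoints $A_a^*$ satisfy the same hypotheses, so it suffices to prove the first bound. We may truncate all matrices to a finite size.

Let $\mathsf a^a_l(r,s)$ be the entries of the blocks of $A_a$. Define vectors $w^a$ with coordinates
$$w^a_{l,r,s}=\sqrt{l+1}\;\mathsf a^a_l(r,s).$$
They have the same inner products as the $A_a$. By (10), the matrix $\Gamma=\sum_aw^a(w^a)^*$ satisfies $0\le\Gamma\le I$ and $\operatorname{tr}\Gamma\le d$.

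Let $K_{j,s}$ send the basis vector $\epsilon_{l,r,s}$ to $(l+1)^{-1/2}\epsilon_{l-j,r}$ for all $l\ge j$ and all $r$, and send the other basis vectors to zero. Then $K_{j,s}w^a$ is the column of $A_a$ with index $(j,s)$. Hence
$$\sum_aA_aA_a^*=\Phi(\Gamma),\qquad\text{where }\ \Phi(\Gamma)=\sum_{j,s}K_{j,s}\Gamma K_{j,s}^* .$$
Since $\Gamma\le\Gamma^{1/k}$, the trace in the lemma is at most
$$F(\Gamma):=\operatorname{tr}\big(\Phi(\Gamma^{1/k})\big)^k .$$

Epstein's theorem [9] states that $P\mapsto\operatorname{tr}(RP^{1/k}R^*)^k$ is concave on positive semidefinite matrices, for any fixed matrix $R$. Take $P=\Gamma\otimes I$, and let $R$ be the block row formed by the $K_{j,s}$. This shows that $F$ is concave.

Now conjugate $\Gamma$ by the diagonal unitary $\epsilon_{l,r,s}\mapsto z^ly_ry'_s\,\epsilon_{l,r,s}$, where $z,y_r,y'_s$ have modulus one. This conjugates $\Phi(\Gamma^{1/k})$ by $\epsilon_{i,r}\mapsto z^iy_r\epsilon_{i,r}$, so it leaves $F$ unchanged. Averaging over these unitaries replaces $\Gamma$ by its diagonal part. By concavity, this does not decrease $F$.

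Let $q_{l,r,s}$ be the $k$th roots of the diagonal entries of $\Gamma$. We conclude that
$$F(\Gamma)\le\sum_{i,r}\Big(\sum_s\sum_{l\ge i}\frac{q_{l,r,s}}{l+1}\Big)^k\le N^{k-1}\sum_{r,s}\sum_i\Big(\sum_{l\ge i}\frac{q_{l,r,s}}{l+1}\Big)^k .$$
The dual form of Hardy's inequality [12, Theorem 331] bounds the sum over $i$ by $k^k\sum_lq_{l,r,s}^k$. Therefore $F(\Gamma)\le k^kN^{k-1}\operatorname{tr}\Gamma$. ∎

### 4.3. Contractions

A *paired word* of length $2k$ is the cyclic word $AA^*\cdots AA^*$ together with a matching of its letters $A$ with its letters $A^*$. To compute its *value*, give matched letters a common index, take the trace, and sum over all indices. The next lemma is due to Buchholz [6]. We include a proof of the form that we use.

**Lemma 5.** *For any square matrices $A_1,\dots,A_d$, the value of a paired word of length $2k$ has modulus at most the larger of $\operatorname{tr}(\sum A_aA_a^*)^k$ and $\operatorname{tr}(\sum A_a^*A_a)^k$.*

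*Proof.* Call a word *extremal* if its value has the largest modulus among paired words of length $2k$. We may assume that this modulus is positive and that $k\ge2$.

Cut an extremal word into two arcs $P$ and $P'$ of length $k$. The *double* of $P$ is the paired word $PP^*$ in which the pairs internal to $P$ are kept on both sides, and every other letter is matched with its mirror image. By the Cauchy–Schwarz inequality, the modulus of the original value is at most the geometric mean of the values of the two doubles. So the double of any arc of length $k$ in an extremal word is extremal.

A *run* is a string of consecutive letters in which the first is matched with the second, the third with the fourth, and so on. Choose an extremal word with a longest possible run, consisting of $j$ pairs.

Every letter is an endpoint of an arc of length $k$ that omits its partner. Doubling this arc shows that $j\ge1$. If $2j\le k$, doubling the arc that ends with the run produces a run of $2j$ pairs, which is impossible. So $2j>k$.

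Now double the arc of length $k$ that starts at the beginning of the run. The result is an extremal word consisting of a single run. Its value is one of the two traces in the statement. ∎

**Proposition 2.** *If $\omega$ is a Kähler form on $Y$ with $\omega\ge\eta_1$, then $\eta_m$ is $B$-bounded with*
$$B^2=(2m-1)^{2m-1}N^{2m-2}\,d.$$

*Proof.* Use the tensor in (9), and contract fewer than $m$ pairs of indices. Some $a$-index remains free, and by cyclicity of the trace we may assume that it is the first. The resulting tensor has entries $\operatorname{tr}(A_aP)$. Here $P$ is an alternating word $A^*A\cdots A^*$ of length $2m-1$, summed over the contracted indices.

By (10) and duality, $\sum_a|\operatorname{tr}(A_aP)|^2\le\operatorname{tr}(PP^*)$. Summing the right side over the remaining free indices gives the value of a paired word of length $2(2m-1)$. Now apply Lemmas 5 and 4 with $k=2m-1$. ∎

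## 5. Concentration of the Schubert expansion

### 5.1. Cumulants of an irreducible variety

Fix a basis of $\mathcal P$ consisting of classes $p_{U,m}$. From now on $p$ belongs to this basis. Constants depend only on $G$, $\Lambda$ and the order of the moment considered.

**Proposition 3.** *If $Z\subset X$ is irreducible of dimension $d\geq1$, then $|\kappa_j(p,[Z])|\le C\,d^{j/2}$ for each $j\ge2$.*

*Proof.* Let $p=p_{U,m}$, and let $Y\to Z$ be a projective resolution of singularities. Since $Z$ is irreducible, $Y$ is connected. Map $Y$ to $\mathrm{Gr}$ through the projection $X\to\mathrm{Gr}$.

The class $p_{U,1}$ is a multiple of $L$. Choose $r>0$, depending only on $U$ and $\Lambda$, such that $r\Lambda-p_{U,1}$ is ample on $X$. Its pullback to $Y$ is nef.

Let $D$ be a Kähler class on $Y$, and let $\epsilon>0$. The class $r\Lambda-p_{U,1}+\epsilon D$ contains a Kähler form $\omega'$. Then $\omega=\omega'+\eta_1$ is a Kähler form in the class $r\Lambda+\epsilon D$, and $\omega\ge\eta_1$.

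Propositions 1 and 2 give
$$\big|\mathbb E_Y\,T\big((\eta_m-\mathbb E_YT\eta_m)^k\big)\big|\le Cd^{k/2},$$
with $C$ independent of $\epsilon$. The left side depends only on cohomology classes, and
$$\mathbb E_YT(\eta_m^j)\longrightarrow r^{-mj}M_{[Z]}(p^j)\qquad\text{as }\epsilon\to0 .$$
It follows that
$$\big|M_{[Z]}\big((p-M_{[Z]}(p))^k\big)\big|\le Cd^{k/2}\qquad\text{for each }k.$$
For $j\ge2$, the cumulant $\kappa_j$ is a weighted homogeneous polynomial of degree $j$ in these central moments. ∎

### 5.2. Proof of Theorems 1 and 2

Let $a$ be either $[Z]$ or the product $[Z_1]\cdots[Z_q]$. In both cases
$$|\kappa_j(p,a)|\le Cd^{j/2}\qquad\text{for each }j\ge2.$$
For the product, this follows from Lemma 1, Proposition 3 and the inequality $\sum_i(\dim Z_i)^{j/2}\le d^{j/2}$. Central moments are weighted homogeneous polynomials in the cumulants of order at least two. So, with $c=M_a(p)$,
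$$|M_a((p-c)^k)|\le Cd^{k/2}.$$

Schubert varieties are irreducible, so Proposition 3 also bounds the central moments
$$m_j(x)=M_x\big((p-M_x(p))^j\big)$$
by $Cd^{j/2}$, uniformly over $x$ of length $d$. Put
$$\Delta=M_x(p)-c=l_p\big(\psi(X_x)-\psi(a)\big).$$
By (3) and the binomial theorem,
$$M_a\big((p-c)^k\big)=\mathbb E\,\Delta^k+\sum_{j=2}^k\binom kj\,\mathbb E\big[\Delta^{k-j}m_j(x)\big].\tag{11}$$

For even $k$, Hölder's inequality now gives
$$\|\Delta\|_k^k\le C\sum_{j=2}^k\|\Delta\|_k^{k-j}\,d^{j/2},$$
and hence $\|\Delta\|_k\le C\sqrt d$. The functionals $l_p$ form a basis of $V^*$ by Lemma 2. Therefore $\mathbb E|\psi(X_x)-\psi(a)|^k\le Cd^{k/2}$ for even $k$, and so for all $k\geq1$. Lemma 3 allows us to replace $\psi(X_x)$ by $\mu(x)$.

This proves Theorem 1 and the estimate in Theorem 2. The additivity of $\psi$ is (6).

For the curve $\xi$, we have $M_\xi(L)=1$, and $M_\xi(p)=0$ when $p$ has degree greater than $2$. By Lemma 2, $\psi(\xi)$ is the vector in the line $V_1$ with $\langle\psi(\xi),2\rho\rangle=1$. Under the identification $\alpha_i^\vee=2\alpha_i/(\alpha_i,\alpha_i)$, we have $\mathcal C\rho=\sum b_i\alpha_i=2\rho$. So $V_1=\mathbb R\rho$, and the formula for $\psi(\xi)$ follows. ∎

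### 5.3. Proof of Theorem 3

The element $x_s$ has the law (1) defined by the class $a_s=\Lambda^{d-s}\cap[Z]$. If $p$ has degree $2m\le2d$, then
$$M_{a_s}(p)=\frac{(s)_m}{(d)_m}\,M_{[Z]}(p).$$
By Lemma 2, $\psi_m(a_s)=\frac{(s)_m}{(d)_m}\psi_m(Z)$ for $m\le d$. For $m>d$, both components vanish.

We have $(s)_m/(d)_m=(s/d)^m+O(1/d)$. Also $|\psi(Z)|=O(d)$, by (3) and Lemma 3. Thus
$$\psi(a_s)=\sum_m(s/d)^m\psi_m(Z)+O(1).$$

For $s\ge1$, Bertini's theorem shows that a positive multiple of $a_s$ is the class of an irreducible variety. Theorem 1 then bounds the $k$th moment of the deviation at time $s$ by $Cd^{k/2}$. The deviation at $s=0$ is zero. Summing over $s$ bounds the $k$th moment of the maximum by $Cd^{1+k/2}$. Take $k\ge1/\varepsilon$. ∎

## 6. $n$-cores and symmetric functions

### 6.1. Proof of Theorem 4

Encode a partition by the set $\mathcal B$ of integers $j$ such that its boundary has slope $-1$ on $[j,j+1]$. For the $n$-core of $x$,
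$$\mathcal B=\bigcup_{i=1}^n\{\,i-1+nl\;:\;l<\beta_i\,\},$$
where $(\beta_1,\dots,\beta_n)$ is a rearrangement of $\mu(x)$; see [16]. The other common convention transposes all diagrams.

For an integer $u$, we have $\Omega_x(u)=-u+2\,\#\{j<u:j\notin\mathcal B\}$. Count each residue class separately and use $\sum\beta_i=0$. This gives
$$\Omega_x(u)=\frac1n\sum_i|u-n\beta_i|+O(n),$$
uniformly in real $u$. The sum is symmetric in the $\beta_i$. So $\Omega_x$ differs from the polygon in Theorem 4 by at most $\sum_i|\mu(x)_i-v_i|+O(n)$. Theorem 1 completes the proof. ∎

The same argument applies to the products in Theorem 2. For $\xi^d$, the measure (1) is proportional to the number of weak tableaux times the number of strong tableaux. This is the Plancherel measure of [15, Section 5.4]. Here $v_i-v_{i+1}=6d/(n^3-n)$, so its limit shape is the polygon $C_\rho$ of Lam's growth process.

This particular case can also be deduced from Section 2 alone, because its cumulants are sums of bounded terms. Sections 3 and 4 are needed for varieties whose classes do not factor.

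### 6.2. The size of the fluctuations

Take $G=\mathrm{SL}(3)$. The Schubert classes of $\mathrm{Gr}$ are the symmetric functions $h_1^\epsilon h_2^ie_2^j$ with $\epsilon\in\{0,1\}$. Let $p$ be the second power sum, paired with homology by the Hall inner product.

We have $M_{h_2}(p)=2$ and $M_{e_2}(p)=-2$, while $p^2$ vanishes on both classes. By Lemma 1, $\kappa_2(p,[X_x])=-4\lfloor d/2\rfloor$ whenever $\ell(x)=d$. So (11), with $k=2$, gives
$$\operatorname{Var}M_x(p)=\kappa_2(p,[Z])+4\lfloor d/2\rfloor .$$

Let $Z$ be a general $d$-dimensional linear section of a Schubert variety of dimension $D$. On that Schubert variety, $M(p)=O(D)$ and $M(p^2)=O(D^2)$. Passing to $Z$ multiplies these numbers by $(d)_2/(D)_2$ and $(d)_4/(D)_4$, respectively. Hence $\kappa_2(p,[Z])\to0$ as $D\to\infty$.

The variance of $M_x(p)$ therefore approaches $4\lfloor d/2\rfloor$. By Lemma 3, the exponent in Theorem 1 cannot be lowered.

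### 6.3. Two open problems

Our results concern ordinary homology. They do not imply Lam's theorem on the reduced walk, whose law comes from $K$-homology.

**Problem 1.** Find a $K$-theoretic form of Theorem 1 that includes the reduced random walk.

Our constants also depend on $G$. Proposition 1 applies to finite flag varieties, but we do not know an analogue of Lemma 3 that is useful when the rank grows.

**Problem 2.** Does the degree-weighted Schubert expansion of an irreducible subvariety of the complete flag variety of $\mathbb C^n$ concentrate near one permuton as $n\to\infty$?

## References

[1] Aas, E., Ayyer, A., Linusson, S. and Potka, S. Limiting directions for random walks in classical affine Weyl groups. arXiv:2004.13399.

[2] Ayyer, A. and Linusson, S. (2017). Correlations in the multispecies TASEP and a conjecture by Lam. *Trans. Amer. Math. Soc.* **369**.

[3] Biane, P. (1998). Representations of symmetric groups and free probability. *Adv. Math.* **138**.

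[4] Bott, R. (1958). The space of loops on a Lie group. *Michigan Math. J.* **5**.

[5] Brändén, P. and Huh, J. (2020). Lorentzian polynomials. *Ann. of Math.* **192**.

[6] Buchholz, A. (2001). Operator Khintchine inequality in non-commutative probability. *Math. Ann.* **319**.

[7] Cryan, M., Guo, H. and Mousa, G. Modified log-Sobolev inequalities for strongly log-concave distributions. arXiv:1903.06081.

[8] De Lellis, C. and Topping, P. M. (2012). Almost-Schur lemma. *Calc. Var. Partial Differential Equations* **43**.

[9] Epstein, H. (1973). Remarks on two theorems of E. Lieb. *Comm. Math. Phys.* **31**.

[10] Fulton, W., MacPherson, R., Sottile, F. and Sturmfels, B. (1995). Intersection theory on spherical varieties. *J. Algebraic Geom.* **4**.

[11] Ginzburg, V. Perverse sheaves on a loop group and Langlands' duality. arXiv:alg-geom/9511007.

[12] Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge Univ. Press.

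[13] Huang, D., Huh, J., Michałek, M., Wang, B. and Wang, S. Realizations of homology classes and projection areas. arXiv:2505.08881.

[14] Lam, T. (2008). Schubert polynomials for the affine Grassmannian. *J. Amer. Math. Soc.* **21**.

[15] Lam, T. (2015). The shape of a random affine Weyl group element and random core partitions. *Ann. Probab.* **43**.

[16] Lam, T., Lapointe, L., Morse, J. and Shimozono, M. (2010). Affine insertion and Pieri rules for the affine Grassmannian. *Mem. Amer. Math. Soc.* **208**.

[17] Lecouvey, C. and Tarrago, P. (2021). Alcove random walks, $k$-Schur functions and the minimal boundary of the $k$-bounded partition poset. *Algebr. Comb.* **4**.

[18] Linusson, S. and Özdemir, A. The $k$-Plancherel measure and a finite Markov chain. Preprint.

[19] Logan, B. F. and Shepp, L. A. (1977). A variational problem for random Young tableaux. *Adv. Math.* **26**.

[20] Pressley, A. and Segal, G. (1986). *Loop Groups*. Oxford Univ. Press.

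[21] Lam, T. and Shimozono, M. (2010). Quantum cohomology of $G/P$ and homology of affine Grassmannian. *Acta Math.* **204**.

[22] Vershik, A. M. and Kerov, S. V. (1977). Asymptotic behavior of the Plancherel measure of the symmetric group and the limit form of Young tableaux. *Dokl. Akad. Nauk SSSR* **233**.

[23] Yun, Z. and Zhu, X. (2011). Integral homology of loop groups via Langlands dual groups. *Represent. Theory* **15**.
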